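\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ll}{\mathcal L}
\newcommand{\we}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\md}{\operatorname{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modular classes of skew algebroids and affine Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Grabowski, the {\it modular class} of a skew algebroid $E$ vanishes exactly when $E^*$ carries a homogeneous density preserved by all Hamiltonian vector fields, or equivalently by a single one of mechanical type. A short proof is given which uses neither coordinates nor structure functions. For a fibrewise {\it affine Hamiltonian}, the Leibniz rule turns the Lie derivative of a homogeneous density into the formula defining the modular class, and every Hamiltonian is tangent at every point to an affine one. No orientability is assumed.
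\end{abstract}

\section{Introduction}

The {\it modular class} of a Poisson manifold \cite{Ko,We} obstructs the existence of a density preserved by all Hamiltonian flows. For a Lie algebroid $E$ over $M$ it has two descriptions. Weinstein \cite{We} obtained it from the linear Poisson structure on $E^*$, whereas Evens, Lu, and Weinstein \cite{ELW} obtained it from a canonical connection on the line bundle $\we^{\rm top}E\otimes\we^{\rm top}T^*M$. An algebraic theory, for Lie--Rinehart algebras and Poisson algebras, is due to Huebschmann \cite{Hu}. Marrero \cite{Ma}, extending a result of Kozlov \cite{Kz} on Lie algebras, showed that one Hamiltonian of mechanical type suffices to detect whether the class vanishes.

Nonholonomic mechanics leads to brackets without the Jacobi identity, that is, to {\it skew algebroids} \cite{GU}. Grabowski defined the modular class in this generality and characterized its vanishing by means of invariant homogeneous densities \cite[Theorem 3.4]{Gr}. Closely related results were found independently, in the orientable case, by Fedorov, Garc\'ia-Naranjo, and Marrero \cite{FGM}. In both papers the decisive step is to expand the divergence of a general Hamiltonian vector field in the structure functions of the algebroid. In \cite{Gr} the result must then be matched with a second expansion, that of the modular form.

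The purpose of this note is to prove Grabowski's theorem without either expansion. The point is to write a homogeneous volume form on $E^*$ as
\[
\dd\iota(Y_1)\we\dots\we\dd\iota(Y_n)\we\mu\,,
\]
where $\iota(Y_i)$ is the linear function given by a section $Y_i$ of $E$ and $\mu$ is a top form on $M$. Differentiating this product along the Hamiltonian vector field of an affine function reproduces, term by term, the definition of the connection of \cite{ELW}. Other Hamiltonians need no further calculation, since the divergence of a Hamiltonian vector field at a point depends only on the differential of the Hamiltonian at that point. The theorems below are known, and only the route to them is offered as a contribution. Remark \ref{credit} lists what is borrowed.

Section 2 fixes the definitions. The whole proof is in Section 3, and it relies on nothing beyond these definitions and Cartan calculus. Section 4, which is not needed for the proof, discusses when homogeneity can be dropped.

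\section{Skew algebroids and modular forms}

Throughout, $E$ is a vector bundle of rank $n$ over a manifold $M$ of dimension $m$, and all objects are smooth. Functions and forms on $M$ are identified with their pull-backs to $E^*$ and called {\it basic}. A section $X$ of $E$ gives the linear function $\iota(X)=\la X,\cdot\ran$ on $E^*$. Functions of the form $\iota(X)+f$, with $f$ basic, are called {\it affine}.

\begin{definition}
A {\it skew algebroid} is a vector bundle $E$ with a bivector field $\Pi$ on $E^*$ which is linear. This means that the bracket $\{F,G\}=\la\Pi,\dd F\we\dd G\ran$ satisfies
\begin{equation}\label{br}
\{\iota(X),\iota(Y)\}=\iota([X,Y])\,,\qquad \{\iota(X),f\}=\rho(X)f\,,\qquad \{f,u\}=0
\end{equation}
for all $X,Y\in\Sec(E)$ and $f,u\in C^\infty(M)$, where $[\cdot,\cdot]$ is a bracket on $\Sec(E)$ and $\rho:E\to TM$ is a bundle map, the {\it anchor}. The Jacobi identity is not required.
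\end{definition}

A function $H$ on $E^*$ has the {\it Hamiltonian vector field} $\X_H=i_{\dd H}\Pi=\{H,\cdot\}$ and the {\it Legendre map} $\lambda_H:E^*\to E$, defined by
\[
\la\lambda_H(p),q\ran=\frac{\dd}{\dd t}\Big|_{t=0}H(p+tq)\,,\qquad p,q\in E^*_x\,.
\]
We say that $H$ is of {\it mechanical type} if it is the sum of a basic function and the {\it kinetic energy} $p\mapsto\frac12g(p,p)$ of a bundle metric $g$ on $E^*$. In that case $\lambda_H(p)=g(p,\cdot)$, so $\lambda_H$ maps $E^*$ onto $E$.

\medskip
Let $L=\we^nE\otimes\we^mT^*M$. Locally, each section of $L$ has the form $\sigma=Y_1\we\dots\we Y_n\otimes\mu$, and the canonical $E$-connection on $L$ \cite{ELW,Gr} is
\begin{equation}\label{nabla}
\nabla_X\sigma=\sum_iY_1\we\dots\we[X,Y_i]\we\dots\we Y_n\otimes\mu+Y_1\we\dots\we Y_n\otimes\Ll_{\rho(X)}\mu\,.
\end{equation}
Since $L$ need not be trivial, we use nowhere-vanishing sections $|\sigma|$ of $|L|=L/\mathbb Z_2$. Such a section is a family of local nowhere-vanishing sections $\sigma$ of $L$ agreeing up to sign. One exists (take the unit vectors of a metric on $L$), and any two differ by a factor $e^f$ with $f\in C^\infty(M)$. The {\it modular form} $\phi_{|\sigma|}\in\Sec(E^*)$ is defined by
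\begin{equation}\label{phi}
\nabla_X\sigma=\la X,\phi_{|\sigma|}\ran\,\sigma\,,
\end{equation}
an equation insensitive to the sign of $\sigma$. Multiplying $|\sigma|$ by $e^f$ adds to $\phi_{|\sigma|}$ the section $\dd^\Pi f$ given by $\la X,\dd^\Pi f\ran=\rho(X)f$.

\begin{definition}
The {\it modular class} $\md(E)$ is the class of $\phi_{|\sigma|}$ in $\Sec(E^*)/\dd^\Pi C^\infty(M)$. We call $E$ {\it unimodular} ({\it modular} in \cite{Gr}) if $\md(E)=0$, that is, if $\phi_{|\sigma|}=0$ for some $|\sigma|$.
\end{definition}

\section{Invariant densities}

By a {\it density} on $E^*$ we mean a nowhere-vanishing 1-density, which we may take positive. It is thus a family of local volume forms agreeing up to sign, and its Lie derivatives are computed on these forms. A density $\Omega$ is {\it homogeneous} if $\Ll_\Delta\Omega=n\Omega$, where $\Delta$ is the Euler vector field of $E^*$.

Define the {\it lift} of $\sigma=Y_1\we\dots\we Y_n\otimes\mu$ to be the top form
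\begin{equation}\label{lift}
\wt\sigma=\dd\iota(Y_1)\we\dots\we\dd\iota(Y_n)\we\mu
\end{equation}
on $E^*$. As $\mu$ has top degree on $M$,
\begin{equation}\label{kill}
\dd f\we\mu=0\qquad\text{for every basic function }f.
\end{equation}
Hence the right-hand side of (\ref{lift}) is $C^\infty(M)$-linear in $\mu$ and in each $Y_i$. Being also alternating in the $Y_i$, it depends only on $\sigma$. If $\sigma$ vanishes nowhere, then $(Y_i)$ is a frame and $\wt\sigma$ is a volume form. So each $|\sigma|$ gives a density $|\wt\sigma|$ on $E^*$.

\begin{proposition}\label{hom}
The homogeneous densities on $E^*$ are exactly the densities $|\wt\sigma|$.
\end{proposition}

\begin{proof}
We have $\Delta(\iota(Y))=\iota(Y)$ and $\Ll_\Delta\mu=0$, so $|\wt\sigma|$ is homogeneous. An arbitrary density can be written as $e^\psi|\wt\sigma|$, and after rescaling $|\sigma|$ we may assume that $\psi=0$ on the zero section. If this density is homogeneous, then $\Delta\psi=0$. So $\psi(tp)$ does not depend on $t>0$, and $t\to0$ gives $\psi=0$.
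\end{proof}

The next identity carries all the information about $\Pi$ that we need.

\begin{theorem}\label{div}
For every function $H$ on $E^*$ and every nowhere-vanishing section $|\sigma|$ of $|L|$,
\begin{equation}\label{main}
\Ll_{\X_H}|\wt\sigma|=\la\lambda_H,\phi_{|\sigma|}\ran\,|\wt\sigma|\,.
\end{equation}
\end{theorem}

\begin{proof}
We work with a local representative $\sigma$. First let $h=\iota(X)+f$ be affine. By (\ref{br}), the vector field $\X_h$ projects onto $\rho(X)$ and sends $\iota(Y)$ to $\iota([X,Y])-\rho(Y)f$. Apply $\Ll_{\X_h}$ to the product (\ref{lift}). It replaces $\mu$ by $\Ll_{\rho(X)}\mu$, and it replaces $\dd\iota(Y_i)$ by $\dd\iota([X,Y_i])$, the term $\dd(\rho(Y_i)f)$ being killed by (\ref{kill}). The resulting sum is the lift of (\ref{nabla}):
\begin{equation}\label{aff}
\Ll_{\X_h}\wt\sigma=\wt{\nabla_X\sigma}\,.
\end{equation}

Now let $H$ be arbitrary. Contracting $\dd H\we\wt\sigma=0$ with $\Pi$ gives $i_{\X_H}\wt\sigma=-\dd H\we i_\Pi\wt\sigma$, where $i_{v\we w}=i_wi_v$. Therefore
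\begin{equation}\label{first}
\Ll_{\X_H}\wt\sigma=\dd\, i_{\X_H}\wt\sigma=\dd H\we\dd\, i_\Pi\wt\sigma\,,
\end{equation}
and the value of this form at a point $p\in E^*_x$ depends on $H$ only through $\dd H(p)$. Choose any $X\in\Sec(E)$ with $X(x)=\lambda_H(p)$. The differential of $H-\iota(X)$ at $p$ vanishes on vertical vectors, so it equals $\dd f(p)$ for some basic $f$. We may thus replace $H$ by $h=\iota(X)+f$ at $p$, and (\ref{aff}) gives
\begin{equation}\label{point}
(\Ll_{\X_H}\wt\sigma)(p)=\wt{\nabla_X\sigma}(p)\,.
\end{equation}
By (\ref{phi}), this is (\ref{main}) at $p$.
\end{proof}

Thus $\X_H$ preserves $|\wt\sigma|$ exactly when $\phi_{|\sigma|}$ annihilates the image of $\lambda_H$, and Grabowski's theorem can be read off.

\begin{theorem}[{\cite[Theorem 3.4]{Gr}}]\label{H}
For a skew algebroid $E$, each of the conditions below implies the other two.
\begin{itemize}
\item[(a)] The modular class $\md(E)$ is zero.
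\item[(b)] Some homogeneous density on $E^*$ is preserved by every Hamiltonian vector field.
\item[(c)] Some homogeneous density on $E^*$ is preserved by $\X_H$ for at least one Hamiltonian $H$ of mechanical type.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Choose $|\sigma|$ with $\phi_{|\sigma|}=0$. The density $|\wt\sigma|$ is homogeneous, and by (\ref{main}) every $\X_H$ preserves it.

(b) $\Rightarrow$ (c) Every vector bundle has a metric, so Hamiltonians of mechanical type exist.

(c) $\Rightarrow$ (a) By Proposition \ref{hom}, the density is some $|\wt\sigma|$. By (\ref{main}), $\phi_{|\sigma|}$ annihilates the image of $\lambda_H$, which is all of $E$. Hence $\phi_{|\sigma|}=0$.
\end{proof}

\begin{remark}
The proof of (c) $\Rightarrow$ (a) works for any $H$ such that $\lambda_H(E^*_x)$ spans $E_x$ for each $x$. In particular, indefinite metrics and terms linear in the momenta are allowed.

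Moreover, no property of $\nabla$ is hidden in Section 2, because (\ref{aff}) and (\ref{point}) were derived from the expression (\ref{nabla}) alone. Formula (\ref{aff}) shows that this expression does not depend on how $\sigma$ is decomposed. Formula (\ref{point}) with $H=0$ shows that $(\nabla_X\sigma)(x)=0$ whenever $X(x)=0$. So $\nabla_X\sigma$ is tensorial in $X$, as (\ref{phi}) requires.
\end{remark}

\begin{remark}\label{credit}
Proposition \ref{hom} and its proof are essentially \cite[Proposition 3.2]{Gr}. Formula (\ref{first}) is classical for Poisson manifolds (see \cite{Ko}, \cite[Section 4]{ELW}, \cite[Section 2.2]{KS}), and its consequence that $H\mapsto\operatorname{div}\X_H$ is a vector field is proved without the Jacobi identity in \cite[Section 2]{FGM}. Comparing two Lie derivatives through the Leibniz rule is a standard device, used for the cotangent algebroid in \cite[Section 4]{ELW}.

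Identity (\ref{main}) is \cite[Theorem 3.3]{Gr}, and for Lie algebroids it goes back to \cite{We,ELW}. In \cite{Gr} it is left to a direct calculation. To carry this out, one writes $\X_H$ in coordinates, takes its divergence, cancels the second derivatives of $H$, computes the modular form in the same coordinates, and compares the two results. The mechanical case is then settled in an orthonormal frame. Here (\ref{aff}) and the choice of a tangent affine function replace the calculation, and the surjectivity of $\lambda_H$ replaces the frame.
\end{remark}

\section{Non-homogeneous densities}

It is left open in \cite{Gr} whether (b) could hold for a non-homogeneous density when $\md(E)\neq0$. This cannot happen. The following statement is due to Kozlov \cite{Kz} for Lie algebras and, in the orientable case, to Marrero \cite{Ma} for Lie algebroids and to Fedorov, Garc\'ia-Naranjo, and Marrero \cite[Section 3]{FGM} for skew algebroids. Their idea of looking at the zero section combines well with (\ref{main}).

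\begin{theorem}\label{kin}
Let $K$ be the kinetic energy of a bundle metric on $E^*$. If $\X_K$ preserves a density, homogeneous or not, then $E$ is unimodular. Consequently, homogeneity may be omitted in condition {\rm(b)} of Theorem \ref{H}.
\end{theorem}

\begin{proof}
Write the density as $e^\psi|\wt\sigma|$ with $\psi=0$ on the zero section. Take a local frame $(e_i)$, with dual frame $(e^i)$, such that $K=\frac12\sum_i\iota(e_i)^2$. By (\ref{main}), invariance means that
\[
0=\la\lambda_K,\phi_{|\sigma|}\ran+\{K,\psi\}=\sum_i\iota(e_i)\Bigl(\la e_i,\phi_{|\sigma|}\ran+\{\iota(e_i),\psi\}\Bigr)\,.
\]
Evaluating at $te^j(x)$, dividing by $t$, and letting $t\to0$, we find that $\la e_j,\phi_{|\sigma|}\ran+\{\iota(e_j),\psi\}$ vanishes on the zero section. The vector field $\X_{\iota(e_j)}$ sends linear functions to linear functions, so it is tangent to the zero section, where $\psi=0$. Hence $\{\iota(e_j),\psi\}$ vanishes there, and $\phi_{|\sigma|}=0$.
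\end{proof}

In condition (c), by contrast, homogeneity is needed because of the potential. This phenomenon was observed for Chaplygin systems in \cite[Remark 3.12]{GM}. Here is an elementary instance.

\begin{example}
Let $E$ be the Lie algebroid over $\R^2$ with a global frame $(e_1,e_2)$ such that
\[
[e_1,e_2]=0\,,\qquad\rho(e_1)=\partial_x\,,\qquad\rho(e_2)=y\,\partial_y\,.
\]
For $\sigma=e_1\we e_2\otimes\dd x\we\dd y$, formula (\ref{nabla}) gives $\phi_{|\sigma|}=e^2$. Since $\la e_2,\dd^\Pi f\ran=y\,\partial_yf$ vanishes on the line $y=0$ for every $f$, we have $\md(E)\ne0$. Put $\xi_i=\iota(e_i)$ and $H=\frac12(\xi_1^2+\xi_2^2)+x$. Then
\[
\X_H(\xi_1)=-1\,,\qquad\X_H(\xi_2)=0\,,\qquad\Ll_{\X_H}|\wt\sigma|=\xi_2\,|\wt\sigma|\,,
\]
the last equality by (\ref{main}). So $\X_H$ preserves the non-homogeneous density $e^{\xi_1\xi_2}|\wt\sigma|$.
\end{example}

\end{document}
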